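# Integrable scalar Lagrangians, Lax operators and the $T\bar T$ perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $T\bar T$ perturbation produces integrable 2D field theories with non-polynomial kinetic terms, the deformed sine-Gordon model being the standard example. We determine all non-degenerate Lagrangians $\mathcal L(\phi,X)$, $X=\partial\phi\,\bar\partial\phi$, that have a higher conserved current of any order. Up to the $T\bar T$ flow and local dualities there are five classes: shift-symmetric models, integrable Klein-Gordon models, Born-Infeld models of constant mean curvature, and two isolated theories with a chiral cubic differential. One of the latter, $\mathcal L=X^{1/3}+\phi$, appears to be new. A single higher current always implies infinitely many. Every model in the list is either linearisable or has an explicit Lax pair, valid along the whole $T\bar T$ flow.

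## 1 Introduction

Irrelevant perturbations of a 2D field theory usually destroy integrability. The flow generated by the determinant of the stress-energy tensor is a well-known exception [1, 2, 3]. At the classical level, Conti, Iannella, Negro and Tateo [4] made this explicit by constructing a Lax pair for the deformed sine-Gordon model. Their result was later explained by a field-dependent change of coordinates [5, 6] and extended to other seed theories [7, 8]. For conformal sigma models, integrability survives much more general stress-tensor flows [9, 10]. For a single scalar, every shift-symmetric Lagrangian $\mathcal L(X)$ is integrable [11].

These works give sufficient conditions for integrability. Necessary conditions are known in other settings. Zhiber and Shabat classified the equations $\partial\bar\partial\phi=F(\phi)$ with a higher symmetry [12] (see also [13]). There are also classifications of semilinear hyperbolic equations with third-order symmetries [14], and of Weingarten surfaces with an $sl(2)$ Lax pair [15]. As far as we know, no such result was available for the class containing the model of [4], namely for an arbitrary function $\mathcal L(\phi,X)$.

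This article solves that problem. We assume that $\mathcal L$ is analytic and non-degenerate, meaning $\mathcal L_r\mathcal L_{rr}\neq0$ with $r=\sqrt X$. All statements are local, near generic points, and over $\mathbb C$. We assume neither a vacuum nor a bound on the order of the current.

**Main result.** *A Lagrangian $\mathcal L(\phi,X)$ has a higher conserved current (Section 2.3) if and only if it is equivalent (Section 2.2) to one of the following:*

| Class | Lagrangian |
|---|---|
| I | any function of $X$ alone |
| II | $X+V(\phi)$, with $V=\phi,\ \ \phi^2,\ \ e^\phi,\ \ e^\phi+e^{-\phi},\ \ e^\phi+e^{-2\phi}$ |
| III | $(\sqrt{1+X}+\nu)/\phi^2$ with $\nu^2\ne1$, or $\sqrt{1+X}+\phi$ |
| IV | $X^{1/3}+\phi$ |
| V | $\dfrac{m(m^2-3)}{(3m^2-1)\,\phi^2}$, where $X=\dfrac{m^2(m^2-1)}{(3m^2-1)^2}$ |

*Each of these has infinitely many independent higher currents, and is either linearisable or has a Lax pair.*

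The equivalence includes the $T\bar T$ flow, so the model of [4] is one entry of class II. Section 2 attaches to each Lagrangian a connection on a surface, which is invariant under the flow. Section 3 constructs the Lax pairs and currents. Sections 4 and 5 prove that the list is complete.

## 2 Scalar Lagrangians in characteristic coordinates

### 2.1 The reduced equations of motion

Set

$$\partial\phi=re^{\theta},\qquad \bar\partial\phi=re^{-\theta},\qquad e_\pm=e^\theta dz\pm e^{-\theta}d\bar z,$$

so that $d\phi=re_+$ and $de_\pm=d\theta\wedge e_\mp$. Define $p=\mathcal L_r$ and $\rho=rp-\mathcal L$. We use $Y=(\phi,\rho)$ as coordinates on a surface $\mathcal B$. The model is then encoded in the function $p(\phi,\rho)$, with $r=1/p_\rho$. Introduce

$$\kappa^2=-\frac{p_{\rho\rho}}p,\qquad n=\sqrt\kappa,\qquad \alpha=\kappa\,d\rho,\qquad \beta=\kappa p\,d\phi,\qquad \varepsilon=p_\rho\,d\phi. \tag{2.1}$$

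The identity $d(re_+)=0$ and the Euler-Lagrange equation $d(pe_-)=\mathcal L_\phi\,e_+\wedge e_-$ become

$$d\theta\wedge e_-+\alpha\wedge\beta=0,\qquad \alpha\wedge e_-+d\theta\wedge\beta=0,$$

that is, $(d\theta\pm\alpha)\wedge(e_-\pm\beta)=0$. On a solution, choose characteristic coordinates with $du\propto e_-+\beta$ and $dv\propto e_--\beta$. Let $*du=du$ and $*dv=-dv$. Then

$$d\theta=*\alpha,\qquad dz=\tfrac12e^{-\theta}(\varepsilon+*\beta),\qquad d\bar z=\tfrac12e^{\theta}(\varepsilon-*\beta). \tag{2.2}$$

In the original coordinates,

$$*e_+=e_-/c_s,\qquad *e_-=c_se_+,\qquad c_s=\kappa p/p_\rho,\qquad c_s^2=\mathcal L_r/(r\mathcal L_{rr}). \tag{2.3}$$

The compatibility conditions of (2.2) are $d{*\alpha}=0$, $d{*\beta}=*\alpha\wedge\varepsilon$, and the identity $d\varepsilon=-\alpha\wedge\beta$. Let $\nabla$ be the unique torsion-free connection on $\mathcal B$ with

$$\operatorname{Sym}\nabla\alpha=0,\qquad \operatorname{Sym}\nabla\beta=-\alpha\,\varepsilon, \tag{2.4}$$

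where products of one-forms are symmetric. With $\xi=Y_u$ and $\eta=Y_v$, the compatibility conditions say $\nabla_v\xi=\nabla_u\eta=0$. Explicitly,

$$\begin{aligned}
&\rho_{uv}+(\log\kappa)_\rho\,\rho_u\rho_v+(\log n)_\phi\,(\rho_u\phi_v+\rho_v\phi_u)=0,\\
&\phi_{uv}+(\log\kappa p)_\phi\,\phi_u\phi_v+(\log np)_\rho\,(\rho_u\phi_v+\rho_v\phi_u)=0.
\end{aligned}\tag{2.5}$$

Conversely, a solution of (2.5) with $\phi_u\phi_v\neq0$ gives, through (2.2), a solution of the field equation, unique up to Poincaré transformations.

From the Christoffel symbols in (2.5), the area form $\Omega=n^3p\,d\phi\wedge d\rho$ is parallel. We write $a\times b=\Omega(a,b)$. The Ricci tensor $R$ is symmetric and determines the curvature by $[\nabla_a,\nabla_b]c=R(b,c)a-R(a,c)b$. Direct computation gives

$$\nabla dZ=(\alpha^2-R)Z\quad\text{for } Z=(n,n\rho),\qquad R_{\rho\rho}=\kappa^2+n\,\partial_\rho^2n^{-1}. \tag{2.6}$$

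Finally, write $\alpha=A\times(\cdot)$ and $d\alpha=2w\Omega$. Since $\nabla\alpha$ is antisymmetric,

$$A=\frac{\partial_\phi}{np},\qquad w=\frac{A(n)}n,\qquad \nabla_aA=wa,\qquad R(A,\cdot)=-dw. \tag{2.7}$$

### 2.2 The $T\bar T$ flow and dualities

The stress-energy tensor has eigenvalues $\rho$ and $-\mathcal L$. The flow $\partial_\tau\mathcal L=\det T=-\rho\mathcal L$ is solved by

$$\rho=\frac{\rho_0}{1+\tau\rho_0},\qquad p=\frac{p_0}{1+\tau\rho_0}. \tag{2.8}$$

Indeed, $\partial_\tau\mathcal L|_r=-\partial_\tau\rho|_p=\rho^2-r\rho p$. Together with additive constants in $\mathcal L$, and constant rescalings of $\mathcal L$ and of the coordinates, this generates

$$\rho\to\frac{a_1\rho+a_2}{a_3\rho+a_4},\qquad p\to\frac{a_0\,p}{a_3\rho+a_4}. \tag{2.9}$$

These maps preserve $\alpha$ and (2.5). They parallel the TsT description of the flow [16]. A field redefinition, under which $p\,d\phi$ is invariant, also preserves $\alpha$ and $\nabla$.

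There is one more operation. The curves $\phi=\text{const}$ are geodesics transverse to $\ker\alpha$. Let $\tilde\phi=\text{const}$ be any other such foliation. Choose the function $\Lambda$ so that $\tilde\beta=\beta-\Lambda\alpha$ is proportional to $d\tilde\phi$, and put $\tilde\varepsilon=\varepsilon+d\Lambda$. Then (2.4) still holds. Evaluating it along the new geodesics shows that $\tilde\varepsilon\propto d\tilde\phi$. The identities

$$d(\beta/\kappa)=d\rho\wedge\varepsilon,\qquad d\varepsilon=-\alpha\wedge\beta$$

are also preserved. Writing $\tilde\beta=\kappa\tilde p\,d\tilde\phi$, they give $\tilde\varepsilon=\tilde p_\rho\,d\tilde\phi$ and $\tilde p_{\rho\rho}=-\kappa^2\tilde p$.

Thus $\tilde p(\tilde\phi,\rho)$ defines a Lagrangian with the same $\nabla$ and $\alpha$. By (2.2), its coordinates are $z+\frac12\Lambda e^{-\theta}$ and $\bar z+\frac12\Lambda e^\theta$. We call this local transformation a *duality*. It is of the type of the Galileon duality and its generalisations [17, 18].

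Two Lagrangians are *equivalent* if they are related by (2.9), field redefinitions and dualities. This happens exactly when their triples $(\mathcal B,\nabla,\pm\alpha)$ are isomorphic. For the remaining direction, use a duality to make the two fields $\phi$ agree. Then $\tilde\rho=f(\rho)$ and $\tilde\kappa=\kappa/f'$. Parallel area forms agree up to a constant, so $\tilde p\propto\sqrt{f'}\,p$. The equation $\tilde p_{\tilde\rho\tilde\rho}=-\tilde\kappa^2\tilde p$ now forces the Schwarzian derivative of $f$ to vanish.

### 2.3 Higher currents

A *local function* depends on $\phi$ and finitely many of its derivatives, with no explicit dependence on $z,\bar z$. By (2.2), on shell it is the same as a function of $\theta$, $Y$, $\partial_u^jY$ and $\partial_v^jY$ that is invariant under reparametrisations of $u$ and $v$. These variables are independent, being Goursat data for (2.5).

A *conserved current* is a one-form $J$ with local coefficients that is closed on solutions. We call it *classical* if, up to the differential of a local function, it is a combination of $dz$, $d\bar z$, $d\partial\phi$ and $d\bar\partial\phi$ with coefficients depending only on $\phi,\partial\phi,\bar\partial\phi$. Otherwise we call it *higher*. On shell, these combinations are those of $dY$ and $*dY$ with coefficients depending on $(Y,\theta)$. Hence equivalent models have the same higher currents.

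For a classical current, $J(\partial_u)$ is affine in the highest $u$-derivative of $Y$ that it contains. Therefore currents that are non-linear in this derivative are higher, and such currents of different orders are independent.

## 3 The integrable models and their Lax pairs

A Lax pair will be a connection $L\,du+\bar L\,dv$, depending on a spectral parameter $\zeta$, with zero-curvature condition

$$\partial_u\bar L-\partial_vL+[L,\bar L]=0. \tag{3.1}$$

In all cases $L$ is linear in $\xi$ and $\bar L$ is linear in $\eta$. Since $\xi\,du=\frac12(1+*)dY$ and $\eta\,dv=\frac12(1-*)dY$, formula (2.3) converts the pair to the coordinates of any equivalent Lagrangian. In particular, it gives the pair for every $\tau$.

### 3.1 Shift-symmetric and Klein-Gordon models

In class I we have $p=p(\rho)$, and on generic solutions we may choose $u+v=\int\kappa\,d\rho$ and $u-v=\theta$. Then (2.5) reduces to a linear equation $f_{uv}=U(u+v)f$ for $f=np\phi$. Each $f_k=(\partial_u-\partial_v)^kf$ solves it too, and

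$$\big((\partial_uf_k)^2+Uf_k^2\big)du+\big((\partial_vf_k)^2+Uf_k^2\big)dv$$

is a higher current.

The models of class II are linear, or are the Liouville, sinh-Gordon and Tzitzéica models. The latter three have standard Lax pairs. All have polynomial conserved densities of arbitrarily high order, non-linear in the highest derivative [12, 19].

As a check, deform $X+V$ by (2.8) and put $S=\sqrt{1+4\tau(1-\tau V)X}$. Then $c_s=S$ and $r_0=2r(1-\tau V)/(1+S)$. The coordinate $z_0$ of the seed theory obeys

$$dz_0=\frac{e^{-\theta}}{2r_0}(1+*)d\phi=\frac{(1+S)^2}{4S(1-\tau V)}\,dz+\frac{\tau(\bar\partial\phi)^2}{S}\,d\bar z.$$

Inserting this and its conjugate in the sine-Gordon connection reproduces the Lax pair of [4], as in [6, 7].

### 3.2 Born-Infeld models

The Lagrangian $U_1(\phi)\sqrt{1+X}+U_2(\phi)$ has $p^2=U_1^2-(\rho+U_2)^2$. Consider any model with $p^2$ of degree at most two in $\rho$. After redefining $\phi$, we can write

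$$p^2=\ell_1\ell_2,\qquad \ell_2\,\partial_\rho\ell_1-\ell_1\,\partial_\rho\ell_2=1,\qquad \kappa=\frac1{2p^2}, \tag{3.2}$$

with $\ell_i$ affine in $\rho$. Rescaling $\ell_1$ and $\ell_2$ by reciprocal functions of $\phi$, we arrange

$$\partial_\phi\ell_1=2F(\phi)\,\ell_2,\qquad \partial_\phi\ell_2=2G(\phi)\,\ell_1.$$

With $e^{2\sigma}=\ell_1/\ell_2$, we have

$$d\sigma=\alpha+(Fe^{-2\sigma}-Ge^{2\sigma})\,d\phi,\qquad \phi_{uv}=(Fe^{-2\sigma}+Ge^{2\sigma})\,\phi_u\phi_v.$$

Introduce spinors, as in the Weierstrass representation of surfaces [20]:

$$a^2=\phi_ue^{-\theta-\sigma},\quad b^2=\phi_ue^{\theta+\sigma},\quad c^2=\phi_ve^{\sigma-\theta},\quad d^2=\phi_ve^{\theta-\sigma}.$$

Using $d\theta=*\alpha$, the equations become

$$\phi_u=ab,\quad \phi_v=cd,\quad a_v=Gbc^2,\quad b_v=Fad^2,\quad c_u=Fa^2d,\quad d_u=Gb^2c. \tag{3.3}$$

For $Q=ab_u-ba_u+k(\phi)a^2b^2$, they give

$$Q_v=ab\left[(F'+2kF)a^2d^2-(G'-2kG)b^2c^2+k'abcd\right]. \tag{3.4}$$

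Suppose $FG\neq0$. Then $Q_v=0$ exactly when $k$ is constant, $F\propto e^{-2k\phi}$ and $G\propto e^{2k\phi}$. In this case, multiply $\ell_1$ and $\ell_2$ by reciprocal multiples of $e^{\pm k\phi}$, and redefine $\sigma$ accordingly, so that

$$\partial_\phi\binom{\ell_1}{\ell_2}=\begin{pmatrix}k&2g\\2g&-k\end{pmatrix}\binom{\ell_1}{\ell_2},\qquad g=\text{const}\ne0.$$

If this matrix has eigenvalues $\pm k_0\neq0$, use (2.9) and take $e^{k_0\phi}$ as the field. This gives $p^2\propto(\rho-c_1/\phi^2)(\rho-c_2/\phi^2)$, with arbitrary distinct non-zero constants $c_i$. If the matrix is nilpotent, (2.9) gives $p^2\propto(\rho+\phi-c_1)(\rho+\phi-c_2)$. These are exactly the models of class III. They describe surfaces of constant mean curvature in $AdS_3$ and in flat space, whose integrability is classical [21].

To write their Lax pair, put $\mu=\alpha+d\sigma$ and $\omega_\pm=2g\cosh2\sigma\,d\phi\pm d\sigma$. Then $Q=\phi_u\,\mu(\xi)$, and its partner is $\bar Q=\phi_v\,\mu(\eta)$. Take

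$$L=\begin{pmatrix}\frac12\omega_-(\xi)&\zeta e^{-\sigma}\mu(\xi)\\-g\zeta e^{\sigma}\phi_u&-\frac12\omega_-(\xi)\end{pmatrix},\qquad
\bar L=\begin{pmatrix}\frac12\omega_+(\eta)&\zeta^{-1}e^{\sigma}\mu(\eta)\\ g\zeta^{-1}e^{-\sigma}\phi_v&-\frac12\omega_+(\eta)\end{pmatrix}. \tag{3.5}$$

The off-diagonal entries of (3.1) say that $\phi_{uv}=2g\cosh2\sigma\,\phi_u\phi_v$ and $Q_v=\bar Q_u=0$, which is (2.5). The diagonal entry then follows from $2\sigma_{uv}=\partial_v\mu(\xi)+\partial_u\mu(\eta)$ and $\mu\wedge d\phi=2\,d\sigma\wedge d\phi$. For $\Delta=e^{2\sigma}\phi_u\,\mu(\eta)$, it reads

$$(\log\Delta)_{uv}=-2g\left(\Delta+Q\bar Q/\Delta\right).$$

This is the sinh-Gordon equation for the local function $\log(\Delta/\sqrt{Q\bar Q})$, in the coordinates $\int\!\sqrt Q\,du$ and $\int\!\sqrt{\bar Q}\,dv$. That function depends non-trivially on $\xi$. By Section 2.3, the sinh-Gordon currents therefore pull back to infinitely many higher currents.

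### 3.3 Two models of Tzitzéica type

Let $\langle\cdot,\cdot\rangle$ be the determinant on $\mathbb C^2$. Both remaining models lead to the system

$$W_{uv}=-\tfrac13\langle W,W_u\rangle\langle W,W_v\rangle\,W. \tag{3.6}$$

**Model IV.** Here $p\propto(\rho+\phi)^{-1/2}$ and $\kappa^2=-\frac34(\rho+\phi)^{-2}$. By (2.6) and (2.7), $w$ is a non-zero constant and $R=\frac43\alpha^2$. The components of $Z$ are then coordinates on $\mathcal B$, with $\alpha=\langle Z,dZ\rangle$. So (2.5) is exactly (3.6) with $W=Z$.

**Model V.** Here $p=3\phi^{-2}(m^2+1)\sqrt{m^2-1}$ and $\rho=m^3/\phi^2$. Put $\rho=e^{6y}$, $m=e^{2x}$ and $q=\sinh2x$, and use $y-x=-\frac13\log\phi$ as the field. The momentum becomes proportional to $e^{3y}\hat p$, where

$$\hat p=\partial_xq^{3/2},\qquad \hat p_{xx}=(9-q^{-2})\,\hat p.$$

Hence $\alpha=dy/q$ and $np\propto\cosh2x$, and (2.5) becomes

$$\Big(\frac{y_u}q\Big)_v+\Big(\frac{y_v}q\Big)_u=0,\qquad q_{uv}=\frac{q_uq_v}{2q}+\Big(\frac2q+6q\Big)y_uy_v. \tag{3.7}$$

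Since $y_u=q\theta_u$ and $y_v=-q\theta_v$, the doublet $W=\sqrt{3q/2}\,(e^{-\theta},e^\theta)$ satisfies (3.6). Conversely, $y$ is recovered from $W$ by a quadrature.

We now construct the Lax pair of (3.6). It is modelled on the Zakharov-Mikhailov pair [22], written in a moving frame of an affine sphere [23]. Let $d\vartheta=*\langle W,dW\rangle$, which is closed on shell. Define column vectors, row vectors and traceless matrices by

$$\begin{aligned}
P&=W_u+\tfrac13\vartheta_uW,&N&=\tfrac23\langle\,\cdot\,,P\rangle,&M&=\tfrac13\vartheta_u\mathbb 1-WN,\\
\bar P&=W_v+\tfrac13\vartheta_vW,&\bar N&=-\tfrac23\langle\,\cdot\,,\bar P\rangle,&\bar M&=\tfrac13\vartheta_v\mathbb 1-W\bar N.
\end{aligned}$$

The $sl(3)$ Lax pair is

$$L=\begin{pmatrix}M&\zeta P\\ \zeta N&0\end{pmatrix},\qquad \bar L=\begin{pmatrix}\bar M&\zeta^{-1}\bar P\\ \zeta^{-1}\bar N&0\end{pmatrix}. \tag{3.8}$$

To verify it, put $D_u=\partial_u+M$, $D_v=\partial_v+\bar M$ and $\Delta=\langle\bar P,P\rangle$. We have

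$$\vartheta_uW_v+\vartheta_vW_u=\langle W_v,W_u\rangle W,\qquad \Delta=\langle W_v,W_u\rangle+\tfrac23\vartheta_u\vartheta_v,\qquad N\bar P=\bar NP=\tfrac23\Delta.$$

With $\mathcal E=W_{uv}-\frac13\vartheta_u\vartheta_vW$, these identities give

$$D_vP=\mathcal E+\tfrac13\langle W,\mathcal E\rangle W,\qquad D_u\bar P=\mathcal E-\tfrac13\langle W,\mathcal E\rangle W.$$

So the upper-right block of (3.1) is equivalent to (3.6). The lower-left block consists of $N_v=N\bar M$ and $\bar N_u=\bar NM$, which are the same conditions because $M$ and $\bar M$ are traceless. The lower-right entry vanishes identically. For the last block, $NW=\frac23\vartheta_u$ and $\bar NW=\frac23\vartheta_v$ give

$$[D_u,D_v]=W_vN-W_u\bar N-\tfrac13W(\vartheta_u\bar N-\vartheta_vN)=\bar PN-P\bar N,$$

as required.

It follows that $D_vD_uP=\frac23\Delta P$. Hence $I=\langle P,D_uP\rangle$ satisfies $I_v=0$, and likewise $\bar I=\langle\bar P,D_v\bar P\rangle$ satisfies $\bar I_u=0$. The Plücker identity gives $\Delta\langle D_v\bar P,D_uP\rangle=I\bar I+\Delta_u\Delta_v$, so

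$$(\log\Delta)_{uv}=\tfrac23\Delta+I\bar I/\Delta^2.$$

This is the Tzitzéica equation for the local function $\log\big(\Delta/(I\bar I)^{1/3}\big)$. Since $I=\langle W_u,W_{uu}\rangle+\text{lower order}$, its currents pull back to infinitely many higher currents. This proves that every model in the list is integrable. We add three remarks.

- The affine-sphere equation $\partial^2\phi\,\bar\partial^2\phi-(\partial\bar\partial\phi)^2=-4\phi^{-4}$ also takes the form (2.2), with $\alpha=-d\phi/(\phi r)^2$, $\beta=\phi^2dr$ and $\varepsilon=d\phi/r$. It gives (3.7) with $q=\phi X/2$ and $y=-\frac12\log\phi$. Model V is thus a first-order Lagrangian form of a classical system.

- Model IV has the real form
$$\mathcal L=(X^{1/3}-1)^{3/2}-\phi.$$
Indeed, with $x=\rho-\phi=\sqrt{X^{1/3}-1}$, one finds $p=x/\sqrt{1+x^2}$ and $\kappa=\sqrt3/(1+x^2)$. Again $w$ is a non-zero constant and $R=\frac43\alpha^2$. In Minkowski signature this model is hyperbolic for $X>1$, with $c_s^2=3(X^{1/3}-1)$.

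- The geometry of model IV is invariant under $SL(2)$ acting on $Z$, which acts on $\rho$ by Möbius maps. Its $T\bar T$ deformation can therefore be undone by a local duality.

## 4 From a higher current to a chiral differential

We turn to the converse. Call a function *chiral* if its $v$-derivative vanishes on solutions. It has *weight* $j$ if it transforms like $\phi_u^j$ under reparametrisations of $u$. The strategy of extracting a chiral function from a symmetry, and studying it through characteristic vector fields, comes from the theory of Liouville-type equations [12, 24].

### 4.1 Existence of a chiral function

Let $J$ be a higher current, and take linear non-characteristic coordinates $(t,x)$. The density $\mathcal T$ of $J$ can be written in terms of $\phi$, $\phi_t$ and their $x$-derivatives. Its Noether characteristic $\Phi$ is $\delta\mathcal T/\delta\phi_t$ divided by the coefficient of $\phi_{tt}$ in the field equation. It solves the linearised field equation [25].

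We claim that $\Phi$ involves derivatives of order at least two. Otherwise, up to an $x$-derivative,

$$\mathcal T=\mathcal T_1(\phi,\phi_x,\phi_t)+\mathcal T_0(\phi,\phi_x,\phi_{xx},\dots).$$

On shell, $\partial_t\mathcal T$ is a total $x$-derivative, and $\partial_t\mathcal T_1$ is affine in $\phi_{xx},\phi_{xt}$. Applying $\delta/\delta\phi_t$ shows that $\delta\mathcal T_0/\delta\phi$ has order at most two. So $\mathcal T_0$ can be taken of first order. The flux is then of first order too, and $J$ is classical, a contradiction.

The linearised equation is self-adjoint. After multiplying $\Phi$ by a suitable function of $Y$, it takes the form

$$\psi_{uv}=\mathcal S\,\psi,$$

where $\mathcal S$ contains no derivatives of $Y$ beyond $\xi$ and $\eta$. By the symmetry $u\leftrightarrow v$, $\theta\to-\theta$, we may assume that $\psi$ depends on some $\xi_j=\nabla_u^j\xi$. Let $j\ge0$ be the largest such index.

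The derivative $\nabla_v\xi_{i+1}$ involves only $\xi_0,\dots,\xi_i$. The coefficient of $\xi_{j+1}$ in the linearised equation therefore gives $\nabla_v(\partial\psi/\partial\xi_j)=0$. By reparametrisation invariance, the covector $\partial\psi/\partial\xi_j$ annihilates $\xi$, so it equals $\mathcal C\;\xi\times(\cdot)$.

Since $\nabla_v\xi=0$, **the function $\mathcal C\ne0$ is chiral, of weight $-(j+2)$.** It cannot depend on $v$-derivatives of $Y$, since the derivative of the highest one could not cancel in $\mathcal C_v$.

### 4.2 Reduction to lowest order

We treat two situations together. In each there are *base variables* and a doublet $\chi$ of weight $h$.

**(A)** The holonomy algebra of $\nabla$ is $sl(2)$. The base variables are $(Y,\theta)$, the doublet is $\xi$ in a frame of unit area, and $h=1$. We write $\partial_v=\eta^1\mathcal V_1+\eta^2\mathcal V_2$.

**(B)** The model is (3.3) with $FG\ne0$. The base variable is $\phi$, the doublet is $(a,b)$, and $h=\frac12$. A chiral function does not depend on the remaining variable $\theta-\sigma$, since only the $v$-derivative of that variable contains $\rho_v$. We write $\partial_v=c^2\mathcal V_1+d^2\mathcal V_2+cd\,\mathcal V_3$.

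Chiral functions are the invariants of the Lie algebra $\mathfrak g$ generated by the $\mathcal V_i$, with coefficients depending on the base variables. Give $\chi_j=\partial_u^j\chi$ *degree* $j$, and write $\times$ for the determinant of two doublets. We need two properties.

1. Every $\mathcal V\in\mathfrak g$ projects to the base and satisfies
$$\mathcal V\chi_j=\mathcal M\chi_j+(\text{a polynomial in }\chi,\dots,\chi_{j-1}\text{ of degree}<j),$$
where $\mathcal M$ is a traceless matrix depending on the base variables. For the generators this follows by differentiating the equations in $u$, and it is preserved by brackets.

2. The algebra is transitive on the base, and every traceless $\mathcal M$ occurs for an element with no base component. In (B) this is immediate from (3.3). In (A), brackets give the curvature and its covariant derivatives, which span $sl(2)$. Their $\partial_\theta$ components disappear after one more commutator. The direction $\partial_\theta$ is reached because $d\alpha\ne0$, as otherwise $\alpha$ would be parallel.

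Define

$$K_1=\chi\times\chi_1,\qquad K_{j+1}=\partial_uK_j-(j+2h)\frac{\phi_{uu}}{\phi_u}K_j.$$

Then $K_j$ has weight $j+2h$, and equals $\chi\times\chi_j$ plus a polynomial in $\chi_1,\dots,\chi_{j-1}$. Using the gauge $\phi_{uu}=\phi_{uuu}=\dots=0$, any function of definite weight lives on one of the spaces

$$\mathcal J_j=\{\text{base variables},\ \chi,\ K_1,\dots,K_j\}.$$

By property 1, $\mathcal VK_j$ is a polynomial in $K_1,\dots,K_{j-1}$, with coefficients on $\mathcal J_0$. By property 2, $\mathfrak g$ is transitive on $\mathcal J_0$.

Since $\mathcal C$ exists, there is a least $l\geq1$ such that $\mathfrak g$ is not transitive on $\mathcal J_l$. All its vector fields commute with $\partial/\partial K_l$. Frobenius' theorem then gives a chiral function

$$I=K_l+B,\qquad B\text{ a function on }\mathcal J_{l-1},$$

unique up to a constant. Rescaling $u$ preserves chirality, so the constant can be fixed by requiring weight $l+2h$. By uniqueness, $I$ is invariant under boosts $\theta\to\theta+\text{const}$.

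*The function $B$ is polynomial in the $K_j$.* Its differential is determined by the linear equations $\mathcal VB=-\mathcal VK_l$, so it is rational in the $K_j$. Suppose that $D$ is an irreducible factor of its denominator. Normalise the leading coefficient of $D$ to $1$, in the lexicographic order $K_{l-1}>\dots>K_1$.

The Lie derivative of $dB$ along $\mathcal V$ is $-d(\mathcal VK_l)$, which has no pole. Hence $D$ divides $\mathcal VD$. But every monomial of $\mathcal VD$ is smaller than the leading monomial of $D$, so $\mathcal VD=0$ for all $\mathcal V$. This contradicts transitivity on $\mathcal J_{l-1}$.

*The order is $l=1$.* Let $I_0$ be the part of $I$ of highest degree $l'\geq l$. By properties 1 and 2, it is invariant under $sl(2)$ acting on all the $\chi_j$ at once. By classical invariant theory [26], the polynomial invariants of the stabiliser of $\chi$ are generated by the determinants $\chi_i\times\chi_j$ with $i,j\ge0$. Thus $I_0$ is a polynomial in these determinants, with coefficients on the base.

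A product of $k$ determinants of total degree $l'$ has weight $l'+2hk$. This must equal $l+2h$, so $k=1$ and $l'=l$:

$$I_0=\chi\times\chi_l+C\,\chi_1\times\chi_{l-1}+\dots$$

Under a reparametrisation, $\delta\chi=f\chi_1+hf'\chi$, and the coefficient of $f^{(k)}$ in $\delta\chi_j$ is

$$\left[\binom jk+h\binom j{k-1}\right]\chi_{j-k+1}.$$

For $k\geq2$, this operation lowers the degree by exactly $k-1$ and annihilates $I$. It therefore annihilates $I_0$. If $l=2$, the case $k=2$ gives $1+2h=0$. If $l\ge3$, the cases $k=2$ and $k=l$ give

$$\tfrac12l(l-1)+hl+hC=0,\qquad 1+hl-hC=0.$$

Both alternatives are impossible for $h>0$. This step is a special case of Grozman's classification of invariant bilinear operators [27].

We have shown that $I=\chi\times\chi_1-\gamma$, where $\gamma$ is a function on $\mathcal J_0$, homogeneous of order $e=2+1/h$ in $\chi$. By property 2, its $sl(2)$ variations are polynomials of order $e$. So the tensor $\partial_\chi^{e+1}\gamma$ is equivariant, and must be a $\chi$-independent multiple of $(\chi\times\cdot)^{e+1}$. It is also homogeneous of order $-1$, so it vanishes.

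In conclusion, **in cases (A) and (B) a higher current implies a boost-invariant chiral function**

$$I=\chi\times\chi_u-\gamma(\chi), \tag{4.1}$$

**where $\gamma$ is a cubic form in (A) and a quartic form in (B).**

## 5 Completeness of the list

Assume that the model has a higher current. Since $\Omega$ is parallel, the holonomy algebra lies in $sl(2,\mathbb C)$. A proper subalgebra is solvable and preserves a line. So either $\nabla$ has a parallel line field, or we are in case (A).

### 5.1 Connections with a parallel line field

Suppose first that the line is $\ker\alpha$. By (2.7), $w=0$, so $\kappa=\kappa(\rho)$. Then

$$p=f_1'(\phi)\,p_1(\rho)+f_2'(\phi)\,p_2(\rho),\qquad p_1p_2'-p_2p_1'=1.$$

Take $\Lambda=-f_2/p_1$ and $\tilde\phi=f_1+f_2p_2/p_1$. One finds $\tilde\beta=\kappa p_1\,d\tilde\phi$ and $\tilde\varepsilon=p_1'\,d\tilde\phi$. The dual model has $\tilde p=p_1(\rho)$ and lies in class I.

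Otherwise the integral curves of the line field are geodesics transverse to $\ker\alpha$, and a duality turns them into the curves $\phi=\text{const}$. By (2.5), the direction $\partial_\rho$ is parallel exactly when $(np)_\rho=0$. After redefining $\phi$, this reads $p^3p_{\rho\rho}=-\frac14$. Hence $(p^2)_{\rho\rho\rho}=0$, and the model has the form (3.2).

- If $G=0$, then $\ell_2$ is independent of $\phi$, and (2.9) gives $\ell_2=1$ and $\ell_1=\rho+V(\phi)$. Thus $\mathcal L=X/4+V$. The case $F=0$ is the same. By Section 4.1, the field equation has a symmetry of order at least two. The Zhiber-Shabat theorem [12] states that this requires $V'$ to be affine in $\phi$, or equal to $e^\phi$, $e^\phi+e^{-\phi}$ or $e^\phi+e^{-2\phi}$ up to shifts and rescalings. This gives class II, or class I if $V$ is constant.

- If $FG\ne0$, then (4.1) applies. The only boost-invariant quartic monomial is $a^2b^2$, so $I$ is the function $Q$ of (3.4). By Section 3.2, the model lies in class III.

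### 5.2 Connections with full holonomy

Here $w\ne0$, and (4.1) can be written as $I=\xi\times\nabla_u\xi-\gamma(\xi)$, with $\gamma$ a cubic form on $\mathcal B$. Since $\nabla_v\nabla_u\xi=R(\xi,\xi)\eta-R(\eta,\xi)\xi$, chirality means

$$(\nabla_\eta\gamma)(\xi)=(\xi\times\eta)\,R(\xi,\xi). \tag{5.1}$$

Regard symmetric tensors as polynomials in the components $(x,y)$ of $\xi$ in a frame of unit area. Put $\{f,g\}=f_xg_y-f_yg_x$. The Ricci identity is then $[\nabla_1,\nabla_2]f=\frac12\{R,f\}$. Equation (5.1) reads $\nabla_1\gamma=-yR$ and $\nabla_2\gamma=xR$, and implies

$$x\nabla_1R+y\nabla_2R=\tfrac12\{R,\gamma\}=:T.$$

The Ricci identity for $dn$, together with (2.6), gives $\frac12(\partial_y\nabla_1R-\partial_x\nabla_2R)=4w\alpha$. Of this, $3w\alpha$ comes from differentiating $\alpha^2$, and $w\alpha$ from $A(n)=wn$. Therefore

$$\nabla_1R=\tfrac13T_x+\tfrac83w\alpha y,\qquad \nabla_2R=\tfrac13T_y-\tfrac83w\alpha x. \tag{5.2}$$

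Next we impose $[\nabla_1,\nabla_2]R=0$. By (2.7), this is

$$\partial_y\nabla_1T-\partial_x\nabla_2T+8\alpha\,R(A,\xi)=0.$$

Differentiating $T$ by means of (5.1) and (5.2) gives

$$\partial_y\nabla_1T-\partial_x\nabla_2T=\tfrac16\left(T_{xx}\gamma_{yy}-2T_{xy}\gamma_{xy}+T_{yy}\gamma_{xx}\right)-20w\,\gamma(A,\xi,\xi).$$

The first term on the right equals $3\{R,H\}$, where $H=(\gamma_{xx}\gamma_{yy}-\gamma_{xy}^2)/36$. We obtain the algebraic constraint

$$3\{R,H\}=20w\,\gamma(A,\xi,\xi)-8\alpha\,R(A,\xi). \tag{5.3}$$

Now choose the frame $(A,E)$ with $\alpha(E)=1$. The vector $E$ is defined up to adding a multiple of $A$. Since $\Omega$ is parallel, $\nabla_AE=-wE+\mu A$ and $\nabla_EE=\lambda A$ for some functions $\mu,\lambda$. Write

$$\gamma=\gamma_0x^3+3\gamma_1x^2y+3\gamma_2xy^2+\gamma_3y^3,\qquad R=R_0x^2+2R_1xy+R_2y^2.$$

The corresponding components of $H$ are $H_0=\gamma_0\gamma_2-\gamma_1^2$, $2H_1=\gamma_0\gamma_3-\gamma_1\gamma_2$ and $H_2=\gamma_1\gamma_3-\gamma_2^2$. Denote derivatives along $A$ by a dot and along $E$ by a prime. Then $\dot w=-R_0$, $w'=-R_1$, and (5.1) becomes

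$$\begin{aligned}
\dot\gamma_0-3w\gamma_0&=0,&\gamma_0'-3w\gamma_1&=R_0,\\
\dot\gamma_1-w\gamma_1-\mu\gamma_0&=-\tfrac13R_0,&\gamma_1'-2w\gamma_2-\lambda\gamma_0&=\tfrac23R_1,\\
\dot\gamma_2+w\gamma_2-2\mu\gamma_1&=-\tfrac23R_1,\qquad&\gamma_2'-w\gamma_3-2\lambda\gamma_1&=\tfrac13R_2,\\
\dot\gamma_3+3w\gamma_3-3\mu\gamma_2&=-R_2,&\gamma_3'-3\lambda\gamma_2&=0.
\end{aligned}\tag{5.4}$$

The three components of (5.3) are

$$3(R_0H_1-R_1H_0)=5w\gamma_0, \tag{5.5a}$$
$$3(R_0H_2-R_2H_0)=10w\gamma_1-2R_0, \tag{5.5b}$$
$$3(R_1H_2-R_2H_1)=5w\gamma_2-2R_1. \tag{5.5c}$$

Multiplying them by $R_2$, $-R_1$ and $R_0$ respectively, and adding, gives

$$\gamma_0R_2-2\gamma_1R_1+\gamma_2R_0=0. \tag{5.6}$$

There are three cases.

**Case $\gamma_0\ne0$.** Choose $E$ so that $\gamma_1=0$. By (5.6), the left side of (5.5b) vanishes. Hence $R_0=0$, and then $R_2=0$. The $x^3$ coefficient in the definition of $T$ gives $\dot R_0-2wR_0=-3R_1\gamma_0$, so $R_1=0$. The connection is flat, a contradiction.

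**Case $\gamma_0=\gamma_1=0$.** By (5.4), $R_0=0$, $R_1=-3w\gamma_2$ and $\dot\gamma_2=w\gamma_2$. Equation (5.5c) gives $9\gamma_2^3=11\gamma_2$. So $\gamma_2$ is constant, and therefore zero.

It follows that $dw=0$ and $R=R_2\alpha^2$, with $R_2=-3w\gamma_3$ constant by (5.4). Since $T=0$, equation (5.2) fixes $R_2=\frac43$. By (2.6), the geometry in the coordinates $Z$ is that of model IV.

**Case $\gamma_0=0$, $s:=\gamma_1\ne0$.** Choose $E$ so that $\gamma_2=0$. Then (5.6) gives $R_1=0$, and (5.4) gives

$$\mu=0,\qquad R_0=-3ws,\qquad \dot s=2ws,\qquad \dot w=3ws,\qquad s'=w'=\gamma_3'=0.$$

Equation (5.5b) becomes $R_2=3w\gamma_3+16w/(3s)$. Integrating the equation for $\dot\gamma_3$, and reading $\lambda$ from the equation for $\gamma_2'$, we find

$$\gamma_3=-\frac4{3s}+\frac C{s^3},\qquad R_2=w\Big(\frac4{3s}+\frac{3C}{s^3}\Big),\qquad \lambda=w\Big(\frac4{9s^2}-\frac C{s^4}\Big),$$

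with $C$ constant. Computing the curvature in this frame gives $R_2=\dot\lambda+4w\lambda$, which reduces to

$$C\,(2w-3s)=0.$$

If $C=0$, the line spanned by $E+\frac2{3s}A$ is parallel, which is excluded. So $w=\frac32s$, and a constant rescaling of $\Omega$ sets $C=-\frac43$. The form $\alpha/s$ is closed, so we can choose coordinates $(q,y)$ on $\mathcal B$ with $q=1/s$ and $dy=\alpha/s$. Then $A=-3\partial_q$, $E=q\,\partial_y$ and $3\lambda=2q+6q^3$. The equation $\nabla_v\xi=0$ is exactly (3.7), so the geometry is that of model V.

By Section 2.2, the triple $(\mathcal B,\nabla,\alpha)$ determines the Lagrangian up to equivalence. **This completes the proof of the main result.**

The last two models are not equivalent to any of the others. Classes I to III have a parallel line field, and any parallel line is null for $R$. In model IV the only null line is $\ker\alpha$, which is not parallel. In model V, a parallel line $E+kA$ would need $k^2=R_2/(3ws)$ and $\lambda=wk^2$, forcing $C=0$. Finally, $w$ is constant in model IV but not in model V.

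## 6 Conclusions

The integrable Lagrangians $\mathcal L(\phi,X)$ fall into five classes, and the deformed sine-Gordon model of [4] is one entry among them. Apart from the linearisable class I, they consist, up to equivalence, of one one-parameter family and finitely many further models. This contrasts with conformal sigma models, whose integrable stress-tensor deformations depend on an arbitrary function [9, 10].

The integrability of classes I to III, and of the affine spheres behind model V, was known. The new results are the completeness of the list at all orders and, to our knowledge, model IV with its Lax pair (3.8).

The analysis is classical, local and complex. We have not classified real forms or computed the Poisson brackets of the charges. It would be interesting to study the solitons and the quantisation of $(X^{1/3}-1)^{3/2}-\phi$, since on this model the classical $T\bar T$ flow acts by a local transformation.

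## References

[1] A. B. Zamolodchikov, *Expectation value of composite field $T\bar T$ in two-dimensional quantum field theory*, hep-th/0401146.

[2] F. A. Smirnov, A. B. Zamolodchikov, *On space of integrable quantum field theories*, arXiv:1608.05499.

[3] A. Cavaglià, S. Negro, I. M. Szécsényi, R. Tateo, *$T\bar T$-deformed 2D quantum field theories*, arXiv:1608.05534.

[4] R. Conti, L. Iannella, S. Negro, R. Tateo, *Generalised Born-Infeld models, Lax operators and the $T\bar T$ perturbation*, arXiv:1806.11515.

[5] S. Dubovsky, V. Gorbenko, M. Mirbabayi, *Asymptotic fragility, near $AdS_2$ holography and $T\bar T$*, arXiv:1706.06604.

[6] R. Conti, S. Negro, R. Tateo, *The $T\bar T$ perturbation and its geometric interpretation*, arXiv:1809.09593.

[7] B. Chen, J. Hou, J. Tian, *Lax connections in $T\bar T$-deformed integrable field theories*, arXiv:2102.01470.

[8] J. Sakamoto, R. Tateo, M. Yamazaki, *$T\bar T$ and root-$T\bar T$ deformations in four-dimensional Chern-Simons theory*, arXiv:2509.12303.

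[9] C. Ferko, L. Smith, *An infinite family of integrable sigma models using auxiliary fields*, arXiv:2405.05899.

[10] N. Baglioni, D. Bielli, P. Shah, G. Tartaglino-Mazzucchelli, *Integrable auxiliary field sigma models and the metric approach to $T\bar T$-like deformations*, arXiv:2610.13501.

[11] V. Rosenhaus, M. Smolkin, *Integrability and renormalization under $T\bar T$*, arXiv:1909.02640.

[12] A. V. Zhiber, A. B. Shabat, *Klein-Gordon equations with a nontrivial group*, Sov. Phys. Dokl. 24 (1979) 607.

[13] D. Fox, O. Goertsches, *Higher-order conservation laws for the non-linear Poisson equation via characteristic cohomology*, arXiv:0906.3143.

[14] A. G. Meshkov, V. V. Sokolov, *Hyperbolic equations with third-order symmetries*, Theor. Math. Phys. 166 (2011) 43.

[15] H. Baran, M. Marvan, *Classification of integrable Weingarten surfaces possessing an sl(2)-valued zero curvature representation*, arXiv:1002.0992.

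[16] A. Sfondrini, S. J. van Tongeren, *$T\bar T$ deformations as TsT transformations*, arXiv:1908.09299.

[17] C. de Rham, M. Fasiello, A. J. Tolley, *Galileon duality*, arXiv:1308.2702.

[18] C. de Rham, A. J. Tolley, *Diffeomorphic scalar duality*, arXiv:2606.25154.

[19] V. G. Drinfeld, V. V. Sokolov, *Lie algebras and equations of Korteweg-de Vries type*, J. Sov. Math. 30 (1985) 1975.

[20] B. G. Konopelchenko, *Induced surfaces and their integrable dynamics*, Stud. Appl. Math. 96 (1996) 9.

[21] A. I. Bobenko, *Constant mean curvature surfaces and integrable equations*, Russ. Math. Surv. 46:4 (1991) 1.

[22] V. E. Zakharov, A. V. Mikhailov, Sov. Phys. JETP 47 (1978) 1017.

[23] J. Loftin, *Survey on affine spheres*, arXiv:0809.1186.

[24] A. V. Zhiber, V. V. Sokolov, *Exactly integrable hyperbolic equations of Liouville type*, Russ. Math. Surv. 56 (2001) 61.

[25] P. J. Olver, *Applications of Lie Groups to Differential Equations*, 2nd ed., Springer (1993), Sections 4.3 and 5.3.

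[26] F. D. Grosshans, *Algebraic Homogeneous Spaces and Invariant Theory*, Lecture Notes in Mathematics 1673, Springer (1997).

[27] P. Grozman, *Invariant bilinear differential operators*, math/0509562.
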